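\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\title[Extremality and rigidity of the sphere]
{{\bf Extremality and rigidity of the sphere for the conformal Codazzi total $Q$-curvature}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\R{\mathbb{R}}
\newcommand\B{\mathbb{B}}
\newcommand\Ric{{\rm Ric}}
\newcommand\scal{{\rm Scal}}
\newcommand\tr{\operatorname{tr}}
\renewcommand\a{\alpha}
\renewcommand\b{\beta}
\renewcommand\d{\delta}
\newcommand\e{\epsilon}
\renewcommand\th{\theta}
\newcommand\br{\boldsymbol{\rho}}
\newcommand\U{\Upsilon}
\newcommand\lam{\lambda}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\sfB}{\mathsf{B}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
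\numberwithin{equation}{section}

\begin{document}
\begin{abstract}
We study the total conformal Codazzi $Q$-curvature of strictly convex hypersurfaces in $\R^{n+1}$, $n$ even, normalized to be $1$ on the sphere. Under a pinching condition on the principal curvatures, we prove that it is at most $1$, with a projectively invariant deficit, and that the ellipsoids are the only critical points. For $n\ge4$ the inequality fails without pinching: every real value is attained arbitrarily $C^{1,\a}$-close to the sphere, by hypersurfaces with uniformly bounded curvatures. For $n=4$ we also prove the inequality and the rigidity under explicit conditions on the affine curvatures.
\end{abstract}
\maketitle

\section{Introduction}
Volume renormalization attaches global invariants to the boundary at infinity of a complete metric. These invariants give variational problems whose Euler--Lagrange equations are obstructions to boundary regularity. Examples are the total $Q$-curvature in conformal geometry (\cite{GZ}), the total $Q$-prime curvature in CR geometry (\cite{HMM}) and the higher dimensional Willmore energies (\cite{GR}). The sphere is critical in each of these problems, and one asks how much of its infinitesimal behavior survives under finite deformations.

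We treat this question for the projective invariant introduced by Marugame in \cite{M1}, \cite{M2}. Let $n=2m$ be even and let $\Omega\subset\R^{n+1}$ be a bounded domain whose boundary $M$ is smooth and has positive principal curvatures. Such a {\it strictly convex domain} has a {\it Fefferman defining function}, that is, a defining function $\rho$, negative in $\Omega$, with
\begin{equation}\label{MA}
\calJ[\rho]:=\det\begin{pmatrix}2\rho&\partial_j\rho\\ \partial_i\rho&\partial_i\partial_j\rho\end{pmatrix}=-1+\calO\rho^{m+1}.
\end{equation}
The boundary value of $\calO$ is the {\it obstruction}. The boundary carries a conformal class $[h]$ and a trace-free cubic form $A$, the Fubini--Pick form, which together constitute its {\it conformal Codazzi structure}. The total $Q$-curvature $\overline Q$ of this structure is a projective invariant. We normalize it by
$$
\calQ(\Omega)=\overline Q(M)/\overline Q(S^n).
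$$

It is proved in \cite{M2} that $\Omega$ is a critical point of $\calQ$ exactly when $\calO|_M=0$. It is also shown there that the second variation at the sphere is semidefinite, and degenerate only in the projectively trivial directions. Beyond this infinitesimal information, the results known to us concern $n=2$. In that case $\calQ=1-\frac1{8\pi}\int_M|A|^2vol_h$ (cf.\ \cite{M1}), and the critical points are the ellipsoids (\cite[Corollary 4.2]{M2}).

Our first result extends both facts to every even dimension, for domains with pinched curvatures (Theorem \ref{local}). There are constants $\e_n,c_n>0$ such that, if all principal curvatures of $M$ lie in an interval $[\kappa,(1+\e_n)\kappa]$, then
\begin{equation}\label{ineq}
\calQ(\Omega)\le1-c_n\Bigl(\int_M|A|^n\,vol_h\Bigr)^{2/n},
\end{equation}
and $\Omega$ is critical only if it is an ellipsoid. The equation $\calO=0$ has order $n+4$, but the hypothesis involves only two derivatives of $M$.

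Our second result shows that for $n\ge4$ the inequality cannot be extended to a weaker H\"older topology or to arbitrary pinching constants (Theorem \ref{range}). There is a constant $K_n$ such that {\it every real number} is the value of $\calQ$ on domains with principal curvatures in $[1/K_n,K_n]$, which may be taken arbitrarily $C^{1,\a}$-close to the ball for any $\a<1$. Thus the sphere is a local maximum in the $C^2$ topology, but, in contrast with the case $n=2$, it is not a global maximum. The construction also gives non-spherical critical points in locally flat projective manifolds (Proposition \ref{model}).

For $n=4$ we obtain results with explicit hypotheses. The inequality $\calQ\le1$ holds whenever the affine mean curvature $H$ is nonnegative (Theorem \ref{yamabe}). A critical domain whose affine principal curvatures are less than $\frac32H$ is an ellipsoid (Theorem \ref{rigid4}). We do not settle whether a critical domain in $\R^{n+1}$, $n\ge4$, must be an ellipsoid when no curvature condition is imposed.

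Several of the ideas have precedents. The proof of \eqref{ineq} follows the scheme of Fuglede \cite{Fu} for nearly spherical domains. For the local rigidity of the obstruction flat CR sphere, see \cite{CE} and the references there. The four dimensional Willmore energy is stable at the sphere and yet unbounded in both directions (\cite{GR}, \cite{Ma}). Martino \cite{Ma} produces large energy by inserting a long homogeneous piece, and we use the same principle. In our setting convexity has to be preserved, and the homogeneous piece is built from Calabi's affine sphere $x_1\cdots x_r=1$ (\cite{Ca}). Theorem \ref{yamabe} adapts an argument of Gursky \cite{Gu}, and Theorem \ref{rigid4} uses the same test variation as \cite[Corollary 4.2]{M2}.
\medskip

The plan of the paper is the following. In \S2, we state the results needed from \cite{M1}, \cite{M2} and express $\calQ$ through the support function. In \S3, we prove the inequality and the rigidity for pinched domains. In \S4, we determine the range of $\calQ$, and \S5 deals with the case $n=4$.
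\medskip

\noindent{\it Notations.} Throughout the paper,
\begin{itemize}
\item $n=2m$, and $\B$ is the unit ball in $\R^{n+1}$;
\item $\nabla$ and $d\th$ are the connection and the measure of the round sphere $S^n$, and $E_l$ is the space of spherical harmonics of degree $l$;
\item $\|\cdot\|_p$ is the $L^p$ norm and $\|\cdot\|_{(j)}$ is the $L^2$ Sobolev norm of order $j$;
\item $[t^j]$ denotes the coefficient of $t^j$ in a Taylor expansion.
\end{itemize}

\section{Preliminaries}
\subsection{Total $Q$-curvature}
Let $\Omega$ be a relatively compact domain with strictly convex boundary $M$ in an oriented locally flat projective manifold of dimension $n+1$. In a projective chart, a density of weight $w$ is a function of the homogeneous coordinates which is homogeneous of degree $w$. For a defining density $\br$ of weight $2$, the operator $\calJ[\br]$ is the determinant of the Hessian of this function. A Fefferman defining density is a solution of $\calJ[\br]=-1+\calO\br^{m+1}$. It is unique modulo $O(\br^{m+2})$, and it is obtained from any defining density by finitely many local operations which leave an exact solution unchanged (\cite[\S3.2]{M1}).

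Let $\tau$ be a projective scale, that is, a positive density of weight $1$, and put $\rho=\tau^{-2}\br$. The Blaschke metric $g$ has the volume form
\begin{equation}\label{volg}
vol_g=(-2\rho)^{-m-1}\bigl(1+O(\rho^{m+1})\bigr)\tau^{-(n+2)}.
\end{equation}
The coefficient $L(\Omega)$ of $\log(1/\e)$ in the expansion of ${\rm Vol}_g\{\rho<-\e^2/2\}$ is independent of $\tau$ (\cite[\S3.3]{M1}).

\begin{thm}[{\cite[\S3.3, \S4.1]{M2}}]\label{known}
{\rm (i)} The $Q$-curvature is a density on $M$ which depends smoothly and projectively naturally on finite jets of $M$ and $\tau$. Its integral satisfies $L=a_n\overline Q$ with a universal constant $a_n\neq0$.

{\rm (ii)} For a smooth family of domains with Fefferman defining densities $\br_s$,
$$
\frac{d}{ds}L(\Omega_s)=(m+1)(-2)^{-m-1}\int_{\partial\Omega_s}\calO_s\,\frac{d\br_s}{ds}.
$$
\end{thm}

In particular $\calQ(\Omega)=L(\Omega)/L(\B)$, and we use this as the definition of $\calQ$ in any locally flat projective manifold.

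The scale $\tau$ also determines the affine metric $h\in[h]$ on $M$. The measure $|A|^nvol_h$ does not depend on $\tau$, and $A$ vanishes identically if and only if $M$ is locally a quadric (\cite{NS}).

\subsection{The support function}
Let $\Omega\subset\R^{n+1}$ be strictly convex, and use the standard affine scale. For a function $f$ on $S^n$ we put $Bf=\nabla^2f+fI$, regarded as an endomorphism of $TS^n$. If $u_0$ is the support function of $\Omega$, then the eigenvalues of $b=Bu_0$ are the principal radii of $M$.

Take a Fefferman defining function $\rho$. For small $|t|$, let $u(\th,t)$ be the support function of the level set $\{\rho=t\}$, and put $\psi=\partial_tu>0$. The level set is parametrized by $x(\th,t)=u\th+\nabla u$, and we have
\begin{equation}\label{dx}
dx=\psi\det Bu\;dt\wedge d\th .
\end{equation}

\begin{lem}\label{MA-support}
At the point $x(\th,t)$ it holds that
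$$
-\calJ[\rho]=\frac{\psi+2t\psi_t}{\psi^{n+3}\det Bu}.
$$
\end{lem}
\begin{proof}
Differentiating $\rho(x(\th,t))=t$ shows that the gradient of $\rho$ is $\th/\psi$. Hence the gradient of $\br=x_0^2\rho(x/x_0)$ at $X=\lam(1,x(\th,t))$ is
$$
Y=\mu\,(2t\psi-u,\ \th),\qquad\mu=\lam/\psi .
$$
The volume forms in $X$ and in $Y$ are
\begin{align*}
dX&=\lam^{n+1}\psi\det Bu\;d\lam\wedge dt\wedge d\th,\\
dY&=\mu^{n+1}(\psi+2t\psi_t)\,dt\wedge d\mu\wedge d\th
=-\lam^{n+1}\psi^{-(n+2)}(\psi+2t\psi_t)\,d\lam\wedge dt\wedge d\th ,
\end{align*}
and $\calJ[\rho]$ is their ratio.
\end{proof}

Write $\psi_j=[t^j]\psi$ and $\ell=\log(\psi/\psi_0)$. By the lemma, \eqref{MA} gives $\psi_0=(\det b)^{-1/(n+2)}$ and
\begin{equation}\label{recursion}
(n+2)\ell-\log(1+2t\ell_t)+\log\det\Bigl(I+\sum_{j=0}^{m-1}\frac{t^{j+1}}{j+1}\,b^{-1}B\psi_j\Bigr)=O(t^{m+1}).
\end{equation}

We say that an expression in $b$ has {\it order $\le w$} if it is a finite sum of terms
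$$
\Phi(b)[\nabla^{i_1}b,\dots,\nabla^{i_p}b],\qquad p\ge0,\quad i_a\ge1,\quad i_1+\dots+i_p\le w.
$$
Here $\Phi(b)$ is a multilinear map which depends smoothly and $O(n)$-equivariantly on the positive definite matrix $b$. Orders add under products and increase by one under $\nabla$.

\begin{prop}\label{structure}
We have
\begin{equation}\label{L-psi}
L(\Omega)=\frac{(-2)^{-m}}{n+1}\,[t^m]\int_{S^n}\psi^{-(n+1)}d\th,\qquad
L(\B)=\frac{(-1)^m\,n!}{4^m(m!)^2}\,|S^n|.
\end{equation}
Moreover, there is a universal expression $q$ of order $\le n$ such that
$$
\calQ(\Omega)=\int_{S^n}q(b)\,d\th .
$$
\end{prop}
\begin{proof}
By \eqref{volg} and \eqref{dx}, we have $L=(-2)^{-m}[t^m]\int\psi\det Bu\,d\th$. Lemma \ref{MA-support} gives
$$
\psi\det Bu=\Bigl(1-\frac{2t}{n+1}\partial_t\Bigr)\psi^{-(n+1)}+O(t^{m+1}).
$$
Since $1-2m/(n+1)=1/(n+1)$, the first formula follows. The second is the case $\psi=(1+2t)^{-1/2}$.

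Let $1\le j\le m$. The coefficient of $t^j$ in \eqref{recursion} expresses $(n+2-2j)\psi_j/\psi_0$ as a polynomial in $\psi_i/\psi_0$ and $b^{-1}B\psi_i$ with $i<j$. This polynomial is homogeneous of weight $j$ when the two kinds of variables are given the weights $i$ and $i+1$ respectively. By induction, $\psi_j$ has order $\le2j$. Hence $[t^m]\psi^{-(n+1)}$ has order $\le n$.
\end{proof}

The affine invariants of $M$ are given in the same parametrization as follows (see \cite{LSZ}, \cite{NS}). The outward affine normal is $\psi_0\th+\nabla\psi_0$, and
\begin{equation}\label{affine}
h=\psi_0^{-1}b,\qquad vol_h=\psi_0\det b\,d\th=\psi_0^{-(n+1)}d\th,\qquad S=b^{-1}B\psi_0,
\end{equation}
where $S$ is the affine shape operator. The Fubini--Pick form is linear in $\nabla b$, with coefficients smooth in $b$.

\section{Domains with pinched curvatures}
Let $f\in C^\infty(S^n)$, put $\b=Bf$, and assume $\|\b\|_\infty\le1/2$. Let $\Omega_s$ be the domain with support function $1+sf$. We study the function
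$$
\phi(s)=\calQ(\Omega_s)=\int_{S^n}q(I+s\b)\,d\th,\qquad0\le s\le1 .
$$

\subsection{The second variation at the sphere}
The following formula is contained in \cite[\S4.2]{M2} up to a nonzero constant. We need the sign of that constant, so we include the computation.

\begin{lem}\label{hessian}
Write $f=\sum f_l$ with $f_l\in E_l$, and put $p_l=\prod_{i=-2}^{n+1}(l+i)$. Then $\phi'(0)=0$ and
$$
\phi''(0)=-\frac{1}{2(n+2)\,n!\,|S^n|}\sum_{l\ge3}p_l\|f_l\|_2^2 .
$$
\end{lem}
\begin{proof}
Choose Fefferman defining densities $\br_s$, smooth in $s$, with $\br_0=\br=\frac12(|x|^2-x_0^2)$. Then $\calO_0=0$, so $\phi'(0)=0$. Denote the derivative at $s=0$ by a dot. We have $\dot\br=-f$ on $S^n$, and \eqref{MA} gives
$$
\Box\dot\br=-\dot\calO\br^{m+1},\qquad\Box=-\partial_0^2+\partial_1^2+\dots+\partial_{n+1}^2 .
$$
Expand $\dot\br\sim\sum_j\br^j|x|^{2-2j}F_j(x/|x|)$, so that $F_0=-f$. For $F\in E_l$ we have
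$$
\Box\bigl(\br^j|x|^{2-2j}F\bigr)=j(n+4-2j)\br^{j-1}|x|^{2-2j}F-\nu_j\br^j|x|^{-2j}F,
$$
where $\nu_j=(l-2+2j)(l+n+1-2j)$. Thus the components in $E_l$ satisfy
$$
(j+1)(n+2-2j)F_{j+1}=\nu_jF_j\quad(0\le j\le m),\qquad\dot\calO|_{S^n}=\nu_{m+1}F_{m+1}.
$$
Since $\nu_0\cdots\nu_{m+1}=p_l$, we obtain
$$
\dot\calO|_{S^n}=-\frac{1}{2^{m+1}((m+1)!)^2}\sum_lp_lf_l .
$$
Theorem \ref{known} (ii) and $\calO_0=0$ give $\ddot L=(m+1)(-2)^{-m-1}\int_{S^n}\dot\calO\dot\br\,d\th$. Dividing by $L(\B)$ and noting that $p_0=p_1=p_2=0$ completes the proof.
\end{proof}

\subsection{The higher order terms}
The main point is that the remainder is controlled by the norm appearing in the second variation, multiplied by the supremum of $\b$ alone.

\begin{lem}\label{third}
There is a constant $C=C(n)$ such that
$$
|\phi'''(s)|\le C\|\b\|_\infty\|\b\|_{(m)}^2\qquad(0\le s\le1).
$$
\end{lem}
\begin{proof}
Each term of $q(I+s\b)$ has the form $s^p\Phi(I+s\b)[\nabla^{i_1}\b,\dots,\nabla^{i_p}\b]$. An $s$-derivative falling on $\Phi$ produces a further factor $\b$, and at most $p$ derivatives can fall on $s^p$. Hence $\phi'''(s)$ is a finite sum of integrals
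\begin{equation}\label{term}
\int_{S^n}\Psi(s,I+s\b)[\nabla^{i_1}\b,\dots,\nabla^{i_p}\b]\,d\th,\qquad p\ge3,\quad i_a\ge0,\quad\sum i_a\le2m,
\end{equation}
with $\Psi$ smooth and equivariant.

Suppose that $i_1>m$. We integrate by parts $i_1-m$ times to remove derivatives from the first factor. The derivatives fall on the other factors or on $\Psi$, where they create new factors. The resulting terms are again of the form \eqref{term}, and all factors other than the first carry at most $m$ derivatives in total. We may therefore assume that $i_a\le m$ for all $a$.

The Gagliardo--Nirenberg inequality for tensors (\cite[Corollary 12.6]{Ha}) gives
$$
\|\nabla^i\b\|_{2m/i}\le C\|\b\|_\infty^{1-i/m}\|\b\|_{(m)}^{i/m}\qquad(0\le i\le m).
$$
Interpolating with $\|\nabla^i\b\|_2\le\|\b\|_{(m)}$ by H\"older's inequality, we get
$$
\|\nabla^i\b\|_{2/\sigma}\le C\|\b\|_\infty^{1-\sigma}\|\b\|_{(m)}^{\sigma}\qquad(i/m\le\sigma\le1).
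$$
Since $\sum i_a/m\le2\le p$, we can choose $\sigma_a\in[i_a/m,1]$ with $\sum\sigma_a=2$. The coefficient $\Psi$ is bounded because $\|\b\|_\infty\le1/2$. H\"older's inequality with the exponents $2/\sigma_a$ now bounds \eqref{term} by $C\|\b\|_\infty^{p-2}\|\b\|_{(m)}^2$. As $p\ge3$, this proves the lemma.
\end{proof}

\subsection{Extremality and rigidity}
We first remove the kernel of the second variation by an affine transformation.

\begin{lem}\label{normalize}
For each $\d>0$ there is $\e>0$ with the following property. If the principal curvatures of $\partial\Omega$ lie in an interval $[\kappa,(1+\e)\kappa]$, then some affine image of $\Omega$ has support function $1+f$ with
$$
\|Bf\|_\infty\le\d,\qquad f\perp E_0\oplus E_1\oplus E_2 .
$$
\end{lem}
\begin{proof}
After a dilation and a translation, the support function $u_0$ satisfies $\|B(u_0-1)\|_\infty\le\e$ and $u_0-1\perp E_1$. The elliptic operator $\tr B$ is self-adjoint with kernel $E_1$, so the $L^p$ estimate with $p>n$ gives $\|u_0-1\|_{C^1}\le C\e$. The bound on $B(u_0-1)$ then gives $\|u_0-1\|_{C^2}\le C\e$.

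Extend $u_0$ to be homogeneous of degree $1$. For a symmetric matrix $T$ close to $I$ and $a\in\R^{n+1}$, the support function of $T\Omega+a$ is $1+f$ with
$$
f(\th)=u_0(T\th)+a\cdot\th-1 .
$$
The orthogonal projection of $f$ to $E_0\oplus E_1\oplus E_2$ is a $C^1$ function of $u_0\in C^2(S^n)$, $T$ and $a$, which vanishes at $(1,I,0)$. Its derivative in $(T,a)$ at this point is the isomorphism $(\dot T,\dot a)\mapsto\th\cdot\dot T\th+\dot a\cdot\th$. By the implicit function theorem, the projection vanishes for some $(T,a)$ which tends to $(I,0)$ as $\e\to0$. For this choice $\|f\|_{C^2}\to0$, uniformly in $\Omega$.
\end{proof}

\begin{thm}\label{local}
For each even $n\ge2$ there are constants $\e_n,c_n>0$ such that the following holds. Let $\Omega\subset\R^{n+1}$ be a strictly convex domain, and suppose that the principal curvatures of $M=\partial\Omega$ lie in $[\kappa,(1+\e_n)\kappa]$ for some $\kappa>0$.

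{\rm (i)} We have
$$
\calQ(\Omega)\le1-c_n\Bigl(\int_M|A|^n\,vol_h\Bigr)^{2/n}.
$$
In particular $\calQ(\Omega)\le1$, with equality if and only if $\Omega$ is an ellipsoid.

{\rm (ii)} The domain $\Omega$ is a critical point of $\calQ$ if and only if it is an ellipsoid.
\end{thm}
\begin{proof}
The conclusions are affinely invariant, so we may assume that the support function is $1+f$ as in Lemma \ref{normalize}, with $\d\le1/2$ to be chosen. Since $p_l\ge c(1+l)^{n+4}$ for $l\ge3$, Lemma \ref{hessian} gives
$$
\phi''(0)\le-2c_0\|f\|_{(m+2)}^2
$$
with $c_0=c_0(n)>0$. Lemma \ref{third} gives $|\phi''(s)-\phi''(0)|\le C\d\|f\|_{(m+2)}^2$. We fix $\d$ so that $C\d\le c_0$. Then $\phi''\le-c_0\|f\|_{(m+2)}^2$ on $[0,1]$. Since $\phi(0)=1$ and $\phi'(0)=0$, it follows that
\begin{equation}\label{concave}
\phi'(1)\le-c_0\|f\|_{(m+2)}^2,\qquad\phi(1)\le1-\frac{c_0}{2}\|f\|_{(m+2)}^2 .
\end{equation}

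If $\Omega$ is critical, then $\phi'(1)=0$, so $f=0$ and $\Omega$ is an ellipsoid. The converse holds because the ball has vanishing obstruction. This proves (ii).

Since $\|\b\|_\infty\le1/2$, we have $|A|^nvol_h\le C|\nabla\b|^nd\th$. The Sobolev inequality gives $\|\nabla\b\|_n\le C\|\b\|_{(m)}\le C\|f\|_{(m+2)}$. Thus (i) follows from the second inequality in \eqref{concave}.
\end{proof}

Let $v<0$ be the convex solution of $\det\partial^2v=(-v)^{-(n+3)}$ in $\Omega$ with $v|_M=0$, which exists by \cite{CY}. The function $\rho=-v^2/2$ satisfies $\calJ[\rho]=-1$. If it is smooth on $\overline\Omega$, this equation forces $d\rho\ne0$ on $M$, and so $\calO|_M=0$. We thus have the following consequence.

\begin{cor}
Under the hypothesis of Theorem \ref{local}, the function $v^2$ is smooth up to the boundary only if $\Omega$ is an ellipsoid.
\end{cor}

\section{The range of the total $Q$-curvature}
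\subsection{A homogeneous model}
Fix an integer $r$ with $3\le r\le n+1$ and put $k=n+2-r$. We use $(x,y)\in\R^r\times\R^k$ as homogeneous coordinates on $\R\mathbb{P}^{n+1}$. On the open set $U=\{x_1,\dots,x_r>0\}$ we take the projective scale
$$
\tau=(x_1\cdots x_r)^{1/r}.
$$
The functions $w_i=\log(x_i/\tau)$ and $\zeta=y/\tau$ identify $U$ with $V\times\R^k$, where $V=\{w\in\R^r:\sum w_i=0\}$. The volume form $\tau^{-(n+2)}$ is a constant multiple of $dw\,d\zeta$. The translations of $V$ are induced by unimodular diagonal matrices, and they preserve $\tau$.

For $c$ in the closed set
$$
\mathcal C=\{c\in[0,\infty)^r:\ c_1\cdots c_r\le(2r)^{-r}\},
$$
we define
$$
G_c=|\zeta|^2+\Bigl(\sum c_ie^{w_i}\Bigr)^2-1,\qquad\Omega_c=\{G_c<0\},\qquad M_c=\{G_c=0\}.
$$

\begin{lem}\label{convex}
For $c\in\mathcal C$, zero is a regular value of $G_c$ and the hypersurface $M_c$ is strictly convex.
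\end{lem}
\begin{proof}
If $G_c=0$ and $dG_c=0$ at a point, then $\zeta=0$ and $c_ie^{w_i}=1/r$ for all $i$. This gives $c_1\cdots c_r=r^{-r}$, which is excluded.

Near $M_c$, the function
$$
\Gamma=\bigl(|y|^2+(c\cdot x)^2\bigr)^{1/2}-\tau
$$
is a smooth defining density of weight $1$, and it is the sum of two convex functions. Let $(\dot x,\dot y)$ be a vector at a point of $\{\Gamma=0\}$ on which both $d\Gamma$ and the Hessian of $\Gamma$ vanish. We must show that it is a multiple of $(x,y)$.

The Hessian of $\tau$ vanishes on $\dot x$ only if $\dot x$ is proportional to $x$. Subtracting a multiple of $(x,y)$, we may thus assume that $\dot x=0$. The Hessian of the first summand then forces $(\dot y,0)=s(y,c\cdot x)$ for some $s\in\R$. Finally $0=d\Gamma(0,\dot y)=s\tau$, so $\dot y=0$.
\end{proof}

For $c=0$ we have $\Omega_0=V\times\{|\zeta|<1\}$. Let $\Lambda\subset V$ be a lattice of covolume one. Then $\Omega_0/\Lambda$ is a relatively compact domain with strictly convex boundary in the locally flat projective manifold $U/\Lambda$.

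\begin{prop}\label{model}
The domain $\Omega_0/\Lambda$ is a critical point of $\calQ$, and its boundary is not locally a quadric. Moreover,
$$
\calQ(\Omega_0/\Lambda)=C\binom{m-r/2}{m}
$$
with a constant $C>0$. This number is negative for $r=3$ and positive for $r=5$.
\end{prop}
\begin{proof}
The matrix $\bigl(\tau^{-2}x_ix_j\partial_i\partial_j\tau^2\bigr)=\bigl(4/r^2-(2/r)\d_{ij}\bigr)$ has the eigenvalue $2/r$ once and the eigenvalue $-2/r$ with multiplicity $r-1$. Since $\tau^r=x_1\cdots x_r$, the Hessian of $-\tau^2$ has the constant determinant $-(2/r)^r$. Hence
$$
\br=\gamma\,(|y|^2-\tau^2)
$$
solves $\calJ[\br]=-1$ exactly for a suitable constant $\gamma>0$, and the obstruction vanishes. A plane section of $M_0$ contains the curve $y_1=x_1^{1/r}$, which is not a conic. So $M_0$ is not locally a quadric.

We substitute $s=1-|\zeta|^2$ in \eqref{volg} and note that $k/2-1=m-r/2$. The volume of $\{\rho<-\e^2/2\}$ is then a positive multiple of
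$$
\int_{\e^2/(2\gamma)}^1s^{-m-1}(1-s)^{m-r/2}\,ds .
$$
The coefficient of $\log(1/\e)$ in this integral is $2(-1)^m\binom{m-r/2}{m}$, while $L(\B)$ has the sign $(-1)^m$. This proves the formula.

The numerator of the binomial coefficient is the product of the $m$ numbers $1-r/2,\,2-r/2,\dots,m-r/2$. Exactly one of them is negative if $r=3$. If $r=5$, then $m\ge2$ and exactly two of them are negative.
\end{proof}

\subsection{Closing up the model}
For $0<\e\le1/(2r)$, write $\Omega(\e)$ for $\Omega_c$ with $c=(\e,\dots,\e)$. In the affine chart $\sum x_i=1$ it is given by
$$
\Omega(\e)=\bigl\{x_1,\dots,x_r>0,\ \ |y|^2+\e^2<(x_1\cdots x_r)^{2/r}\bigr\}.
$$
It is nonempty and relatively compact in $U$. By Lemma \ref{convex}, it is a strictly convex domain in $\R^{n+1}$.

\begin{prop}\label{asymptotics}
Let $\Sigma=\{v\in V:\ v_i<1\text{ for all }i\}$. Then
$$
\lim_{\e\to0}\frac{\calQ(\Omega(\e))}{(\log(1/\e))^{r-1}}=|\Sigma|\,\calQ(\Omega_0/\Lambda).
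$$
In particular, $\calQ(\Omega(\e))$ tends to $-\infty$ for $r=3$ and to $+\infty$ for $r=5$.
\end{prop}
\begin{proof}
Let $\mu_c$ be the $Q$-curvature of $M_c$ in the scale $\tau$, divided by $\overline Q(S^n)$ and regarded as a signed measure. Fix $\chi\in C_c^\infty(V)$ with $\int\chi\,dw=1$, and put
$$
F(c)=\int_{M_c}\chi(w)\,d\mu_c\qquad(c\in\mathcal C).
$$
The integration takes place in a fixed compact subset of $U$, since $|\zeta|\le1$ on $M_c$. By Lemma \ref{convex} and Theorem \ref{known} (i), the function $F$ is continuous on $\mathcal C$. There is $C_0\ge1$ such that $F(c)=0$ when $\max c_i>C_0$, because $M_c$ then misses the support of $\chi$. Thus $F$ is bounded.

For $a\in V$, the translation $w\mapsto w-a$ preserves $\tau$ and maps $M_c$ onto $M_{c'}$, where $c'_i=c_ie^{a_i}$. It therefore carries $\mu_c$ to $\mu_{c'}$. For $c=0$ this shows that $F(0)=\calQ(\Omega_0/\Lambda)$. For $c=(\e,\dots,\e)$ we integrate the identity $\int_V\chi(w-a)\,da=1$ against $\mu_c$ and obtain
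$$
\calQ(\Omega(\e))=\int_VF(\e e^{a_1},\dots,\e e^{a_r})\,da
=R^{r-1}\int_VF\bigl(e^{R(v_1-1)},\dots,e^{R(v_r-1)}\bigr)\,dv,
$$
where $R=\log(1/\e)$ and $a=Rv$.

The last integrand is bounded and is supported in the simplex $\{v_i\le1+R^{-1}\log C_0\}$. As $R\to\infty$, it tends to $F(0)$ on $\Sigma$ and to $0$ outside $\overline\Sigma$. The assertion follows by dominated convergence.
\end{proof}

\subsection{Localization near the sphere}
Let $(\xi,z)\in\R^n\times\R$ be affine coordinates, and let $\eta\in C_c^\infty(\R^n)$ satisfy $I+\partial^2\eta>0$. We regard
$$
\Omega^\eta=\bigl\{z>\tfrac12|\xi|^2+\eta(\xi)\bigr\}
$$
as a domain in $\R\mathbb{P}^{n+1}$. Its boundary is smooth and strictly convex, since it agrees with a quadric near the point at infinity. The projective map
$$
\Theta(\xi,z)=\frac{(\sqrt2\,\xi,\ z-1)}{z+1}
$$
takes $\Omega^0$ onto $\B$, and the point at infinity to the north pole. We put $\calD(\eta)=\calQ(\Omega^\eta)-1$.

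Computing $Q$ in a fixed projective scale on $\R\mathbb{P}^{n+1}$ and using its locality, we see that $s\mapsto\calD(s\eta)$ is continuous on $[0,1]$ and that
\begin{equation}\label{additive}
\calD(\eta_1+\eta_2)=\calD(\eta_1)+\calD(\eta_2)\quad\text{if }\ \operatorname{supp}\eta_1\cap\operatorname{supp}\eta_2=\emptyset .
\end{equation}
For $\lam>0$ and $\xi_0\in\R^n$ we also have
\begin{equation}\label{scaling}
\calD\bigl(\lam^{-2}\eta(\lam(\,\cdot-\xi_0))\bigr)=\calD(\eta),
\end{equation}
because the two domains are related by an affine automorphism of the paraboloid.

\begin{lem}\label{cutoff}
For every strictly convex domain $\Omega\subset\R^{n+1}$, the number $\calQ(\Omega)-1$ is a limit of values of $\calD$.
\end{lem}
\begin{proof}
Let $u_0$ be the support function of $\Omega$. Fix $\th_0\in S^n$ and an ellipsoid whose support function $u_1$ has the same $2$-jet as $u_0$ at $\th_0$. Take cutoff functions $\chi_\d$ which equal $1$ on the geodesic ball of radius $\d$ about $\th_0$, are supported in the ball of radius $2\d$, and satisfy $|\nabla^j\chi_\d|\le C_j\d^{-j}$. Put
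$$
u^\d=u_0+\chi_\d(u_1-u_0).
$$
Then $|\nabla^j(u^\d-u_0)|\le C_j\d^{3-j}$ for all $j\ge0$. Hence $Bu^\d\to Bu_0$ uniformly, so $u^\d$ is the support function of a strictly convex domain $\Omega'_\d$ for small $\d$. Moreover $|\nabla^iBu^\d|\le C\d^{1-i}$ for $1\le i\le n$, which gives $|q(Bu^\d)|\le C\d^{1-n}$. Since $u^\d=u_0$ outside a set of measure $O(\d^n)$, Proposition \ref{structure} shows that $\calQ(\Omega'_\d)=\calQ(\Omega)+O(\d)$.

After an affine transformation, $\Omega'_\d$ coincides with $\B$ near the north pole $p$. The map $\Theta^{-1}$ sends the tangent plane at $p$ to infinity, and it sends the other lines through $p$ to the vertical lines. Each of these lines meets $\partial\Omega'_\d$ transversally in exactly one further point. If the line is almost tangent at $p$, this point lies on the unit sphere. Thus $\Theta^{-1}(\Omega'_\d)=\Omega^\eta$ with a compactly supported $\eta$.
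\end{proof}

\begin{thm}\label{range}
For each even $n\ge4$ there is a constant $K_n>1$ with the following property. For every $a\in\R$ there is a sequence of strictly convex domains $\Omega_j\subset\R^{n+1}$ such that

{\rm (i)} $\calQ(\Omega_j)=a$;

{\rm (ii)} the principal curvatures of $\partial\Omega_j$ lie in $[1/K_n,K_n]$;

{\rm (iii)} $\partial\Omega_j$ converges to the unit sphere in $C^{1,\a}$ for every $\a<1$.
\end{thm}
\begin{proof}
Since $n\ge4$, Proposition \ref{asymptotics} applies with both $r=3$ and $r=5$. By Lemma \ref{cutoff}, there are $\eta_+$ and $\eta_-$ with $\calD(\eta_+)>0>\calD(\eta_-)$. We fix them, together with a constant $K>1$ such that $K^{-1}I\le I+\partial^2\eta_\pm\le KI$.

Let $\eta=\eta_+$ if $a\ge1$, and $\eta=\eta_-$ otherwise. Choose a positive integer $N$ with $|a-1|/N\le|\calD(\eta)|$. By continuity, there is $s\in[0,1]$ with $\calD(s\eta)=(a-1)/N$. Take distinct points $\xi_1,\dots,\xi_N$ in the open unit ball of $\R^n$, and set
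$$
\eta_j(\xi)=\sum_{i=1}^Nj^{-2}s\,\eta\bigl(j(\xi-\xi_i)\bigr).
$$
For large $j$, the summands have disjoint supports contained in the unit ball. Then \eqref{additive} and \eqref{scaling} give $\calD(\eta_j)=a-1$. We also have
$$
K^{-1}I\le I+\partial^2\eta_j\le KI,\qquad\|\eta_j\|_{C^1}\to0 .
$$
By interpolation, $\eta_j\to0$ in $C^{1,\a}$ for every $\a<1$.

For large $j$, put $\Omega_j=\Theta(\Omega^{\eta_j})$. It is a bounded domain, and it satisfies (i) and (iii). Its boundary differs from the unit sphere only in the image of a fixed compact set on which $\Theta$ is a diffeomorphism. A projective map multiplies the second fundamental form by a positive factor depending only on the point and the tangent plane. Hence (ii) holds with a constant depending only on $K$ and $n$.
\end{proof}

\section{The four dimensional case}
In this section $n=4$ and $\Omega\subset\R^5$ is strictly convex. We write $H=\frac14\tr S$ and $S_0=S-HI$. For a function $f$ on $M$, put $\sfB[f]=b^{-1}B(\psi_0f)$, so that $\sfB[1]=S$. The cofactor matrix of $b$ is divergence free, so \eqref{affine} and an integration by parts give
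\begin{equation}\label{ibp1}
\int_Mf_1\tr\sfB[f_2]\,vol_h=\int_M\bigl(4Hf_1f_2-\langle df_1,df_2\rangle_h\bigr)vol_h .
\end{equation}
The symmetry of mixed volumes (\cite[Chapter 5]{Sc}) gives
$$
\int_M\bigl(\tr S\tr\sfB[f]-\tr(S\sfB[f])\bigr)vol_h=\int_Mf\bigl((\tr S)^2-|S|^2\bigr)vol_h .
$$
Combining these two identities, we get
\begin{equation}\label{ibp2}
\int_M\tr(S\sfB[f])\,vol_h=\int_M\bigl(f|S|^2-4\langle dH,df\rangle_h\bigr)vol_h .
\end{equation}

\subsection{The inequality}
A formula for $L$ in terms of $h$ and $A$ is given in \cite{M1}; we derive the version suited to our purpose. For any metric $h$ in the conformal class, put $(\d A)_{\a\b}=\nabla^h_\gamma A_{\a\b}{}^\gamma$ and
$$
J=\tfrac16(\scal_h-|A|^2),\qquad Z_{\a\b}={\rm tf}\bigl(\Ric^h_{\a\b}-A_{\a\mu\nu}A_\b{}^{\mu\nu}\bigr),
$$
where ${\rm tf}$ denotes the trace-free part. Let $\Delta_h$ be the nonnegative Laplacian.

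\begin{lem}\label{formula4}
For the affine metric in the standard scale, we have
\begin{equation}\label{Q-affine}
|S^4|\,\calQ(\Omega)=\int_M\bigl(H^2-\tfrac16|S_0|^2\bigr)vol_h .
\end{equation}
For every metric $h$ in the conformal class, we have
\begin{equation}\label{Q-conf}
|S^4|\,\calQ(\Omega)=\int_M\bigl(\tfrac14J^2-\tfrac1{12}|Z|^2-\tfrac1{48}|\d A|^2\bigr)vol_h .
\end{equation}
\end{lem}
\begin{proof}
Write $\ell=\ell_1t+\ell_2t^2+O(t^3)$. Then \eqref{recursion} gives
$$
\ell_1=-H,\qquad\ell_2=-H^2+\tfrac14\tr\sfB[H]+\tfrac14|S|^2 .
$$
By \eqref{ibp1}, $\int\ell_2\,vol_h=\frac14\int|S|^2vol_h$. Since $[t^2]\psi^{-5}d\th=(\frac{25}2H^2-5\ell_2)vol_h$ and $|S|^2=|S_0|^2+4H^2$, formula \eqref{Q-affine} follows from \eqref{L-psi}.

For the affine metric, the Gauss and Codazzi equations give $J=2H$, $Z=S_0$ and $\d A=2S_0$ (\cite{LSZ}, \cite[\S2.2]{M2}). So \eqref{Q-conf} holds for this metric, and it remains to show that its right-hand side is conformally invariant.

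The Codazzi equation, valid in every scale (\cite[\S1]{M2}), is
$$
\nabla^h_{[\a}A_{\b]\gamma\mu}=\tfrac14\bigl(h_{\mu[\a}(\d A)_{\b]\gamma}+h_{\gamma[\a}(\d A)_{\b]\mu}\bigr).
$$
Put $X_\a=A_{\a\mu\nu}(\d A)^{\mu\nu}$. Contracting the Codazzi equation with $A^{\a\gamma\mu}$ shows that the divergence of $A_{\a\mu\nu}A_\b{}^{\mu\nu}$ is $\frac12d|A|^2+\frac12X$. The Bianchi identity then gives
$$
\operatorname{div}Z=\tfrac32dJ-\tfrac12X .
$$
Now vary the metric by $\dot h=2\U h$. Apart from the scaling terms, which cancel against the variation of the volume form, $J$, $Z$ and $\d A$ vary by $\Delta_h\U$, $-2\,{\rm tf}(\nabla^h d\U)$ and $4A(\cdot,\cdot,\operatorname{grad}\U)$ respectively. The variation of the integral is therefore
$$
\int_M\bigl\langle d\U,\ \tfrac12dJ-\tfrac13\operatorname{div}Z-\tfrac16X\bigr\rangle vol_h=0 .
$$
This proves the lemma.
\end{proof}

The operator $P_1=\Delta_h+J$ is the first conformal Codazzi GJMS operator (\cite[\S3.1]{M2}). We define its Yamabe constant by
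$$
Y=\inf_{f\ne0}\ \|f\|_4^{-2}\int_MfP_1f\,vol_h .
$$
Its value on the sphere is $Y_0=2|S^4|^{1/2}$.

\begin{thm}\label{yamabe}
Every strictly convex domain $\Omega\subset\R^5$ satisfies $\calQ(\Omega)\le(Y/Y_0)^2$. If $P_1\ge0$, in particular if $H\ge0$, then $\calQ(\Omega)\le1$, with equality if and only if $\Omega$ is an ellipsoid.
\end{thm}
\begin{proof}
For an ellipsoid we have $\calQ=1$ and $Y=Y_0$. Otherwise $A\not\equiv0$. By the solution of the Yamabe problem (\cite{LP}), the infimum defined with $\Delta_h+\frac16\scal_h$ in place of $P_1$ is at most $Y_0$ and is attained by a positive function. Using this function as a test function for $P_1$ gives $Y<Y_0$.

By Aubin's theorem (\cite{Au}), this strict inequality implies that $Y$ is attained by a smooth positive function $f$ with $\|f\|_4=1$. The metric $f^2h$ has unit volume and satisfies $J=Y$. Formula \eqref{Q-conf} for this metric gives $|S^4|\calQ(\Omega)\le Y^2/4$, which is the first assertion. If $P_1\ge0$, then $0\le Y<Y_0$ and so $\calQ(\Omega)<1$. Finally, $H\ge0$ implies $P_1\ge0$, because $J=2H$ for the affine metric.
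\end{proof}

\subsection{Rigidity}
We compute the derivative of \eqref{Q-affine} when $M$ moves along its affine normal, that is, when $\dot u_0=\psi_0$. From \eqref{affine} we obtain
$$
\dot b=bS,\qquad\dot\psi_0=-\tfrac23H\psi_0,\qquad\dot S=-S^2-\tfrac23\sfB[H],\qquad(vol_h)\dot{}=\tfrac{10}3H\,vol_h .
$$
The integrand of \eqref{Q-affine} equals $\frac53H^2-\frac16|S|^2$. Using \eqref{ibp1} and \eqref{ibp2}, we find
\begin{align*}
|S^4|\,\dot\calQ
&=\int_M\bigl(\tfrac{50}9H^3-\tfrac{25}{18}H|S|^2+\tfrac13\tr S^3-\tfrac59H\tr\sfB[H]+\tfrac29\tr(S\sfB[H])\bigr)vol_h\\
&=\int_M\bigl(-\tfrac13|dH|^2+\tfrac{10}3H^3-\tfrac76H|S|^2+\tfrac13\tr S^3\bigr)vol_h\\
&=-\frac13\int_M\Bigl(|dH|^2+\sum_{\a=1}^4(s_\a-H)^2\bigl(\tfrac32H-s_\a\bigr)\Bigr)vol_h ,
\end{align*}
where $s_1,\dots,s_4$ are the eigenvalues of $S$.

If $\Omega$ is critical and $s_\a<\frac32H$ for all $\a$, this identity forces $S_0=0$. Then $M$ is a closed affine sphere, and hence an ellipsoid by the theorem of Blaschke and Deicke (\cite{NS}). We have arrived at the following result.

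\begin{thm}\label{rigid4}
Let $\Omega\subset\R^5$ be a critical point of $\calQ$. If the affine principal curvatures of $\partial\Omega$ are everywhere less than $\frac32H$, then $\Omega$ is an ellipsoid.
\end{thm}

For example, the hypothesis holds if $S$ is positive definite and, at each point, the ratio of its largest to its smallest eigenvalue is less than $9/5$.

\end{document}
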